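# An elementary proof of the classification of DG algebras with exterior homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dwyer, Greenlees and Iyengar classified the DG algebras whose homology is an exterior algebra over $\mathbb F_p$ or $\mathbb Z$ on a class of degree $-1$, together with their modules with homology $\mathbb Z/p$. We prove both classifications by solving the equation $da=a^2$ in power series. The proof uses long exact homology sequences and $2\times2$ matrices. It needs no spectral sequence, double centralizer theorem or derived Morita theory.

## 1. Introduction

DG algebras (DGAs) are over $\mathbb Z$, differentials have degree $-1$, and modules are left DG modules. An *equivalence* is a map inducing an isomorphism on homology, and $\simeq$ denotes a zigzag of equivalences. The complexes $\operatorname{Hom}$ and $\operatorname{End}$ are the ordinary, underived ones, with the Koszul sign rule.

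Throughout, $k=\mathbb Z/m$ with $m=0$ or $m\ge2$. A DGA has *type $\beta_k$* if its homology ring is $k[x]/(x^2)$ with $|x|=-1$. A complex or module has *type $(k,0)$* if its homology is $k$ in degree $0$ and zero elsewhere. Let $\Lambda=\mathbb Z[x]/(x^2)$, with $|x|=-1$ and zero differential.

### Known results

**Theorem A** (Dwyer–Greenlees–Iyengar [DGI, 1.1]). *Equivalence classes of DGAs of type $\beta_{\mathbb F_p}$ are in natural bijection with isomorphism classes of complete discrete valuation rings with residue field $\mathbb F_p$. Up to equivalence, each such DGA has a unique module of type $(\mathbb Z/p,0)$.*

**Theorem B** ([DGI, 1.3]). *Every DGA of type $\beta_{\mathbb Z}$ is equivalent to $\Lambda$. Equivalence classes of $\Lambda$-modules of type $(\mathbb Z/p,0)$ are in natural bijection with isomorphism classes of pairs $(R,\pi)$, where $R$ is a complete discrete valuation ring with residue field $\mathbb F_p$ and $\pi$ is a uniformizer.*

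The proof of Theorem A in [DGI] builds a module $X$ of type $(\mathbb Z/p,0)$ over the given DGA $A$. It computes the associated graded ring of $H_*\operatorname{End}_A X$ by a multiplicative, conditionally convergent Eilenberg–Moore spectral sequence. It then needs two double centralizer statements, one of which is quoted from [DGI06, 4.20]. Theorem B also uses the Morita equivalence of [DG, 2.1] and two lemmas on injective hulls.

Greenlees's notes [G, Theorem 8.1] follow the same route, and [Ba, BL] quote the result. General forms of two ingredients are available: uniqueness of the module [KN] and completion by double centralizers [PSY]. I know of no earlier proof that avoids this machinery.

### What is new

The contribution of this paper is a self-contained chain-level proof of both theorems. It applies to all $k=\mathbb Z/m$ at once, so it also covers composite $m$, which [DGI] does not treat.

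A *$k$-pair* $(R,\pi)$ is a commutative ring $R$ with a non-zero-divisor $\pi$ such that $R/\pi R\cong k$ and $R=\varprojlim R/\pi^nR$. Put
$$K(R,\pi)=\big(R\xrightarrow{\ \pi\ }R\big)\quad\text{in degrees }1,0,\qquad M(R,\pi)=\operatorname{End}_R K(R,\pi).$$
We make $K(R,\pi)$ a $\Lambda$-module by letting $x$ act as the identity from degree $1$ to degree $0$.

**Theorem 1.** *The construction $M$ gives a bijection from $k$-pairs, up to ring isomorphisms preserving the ideal $\pi R$, to equivalence classes of DGAs of type $\beta_k$. Up to equivalence, each such DGA has a unique module of type $(k,0)$.*

**Theorem 2.** *The construction $K$ gives a bijection from $k$-pairs, up to ring isomorphisms preserving the element $\pi$, to equivalence classes of $\Lambda$-modules of type $(k,0)$.*

The idea is to construct $X$ together with a shift operator $t$, which will be the uniformizer. Then $\operatorname{Hom}_A(X,Y)$ is a complex of power series in $t$, and successive approximation replaces the spectral sequence. The cone of $t$ is a shift of $A$ plus a contractible module, so writing its endomorphisms as matrices recovers $A$. The other double centralizer statement becomes the identity $R[[t]]/(t-\pi)=R$. The Morita equivalence is replaced by one explicit chain map.

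**Credit for ingredients.** The use of the ring $H_0\operatorname{End}_AX$, the triangle $A\to X\to X$ and the model $M(R,\pi)$ all occur in [DGI]. Twisted differentials go back to Brown [Br], and solving the Maurer–Cartan equation order by order is standard deformation theory [DSV]. The twisted complex in Section 5 is a one-variable form of the construction in [BGG]. No result of these papers is assumed.

## 2. Pairs and cones

### Pairs

Fix a set of integer representatives for $k$. Every element of a $k$-pair has a unique expansion $\sum_{n\ge0}s_n\pi^n$ with the $s_n$ in this set. This has three consequences.

**(P1)** A ring homomorphism between $k$-pairs that preserves $\pi$ is an isomorphism. Indeed, it is continuous, so it preserves expansions.

**(P2)** Evaluation $\mathbb Z[[t]]\to R$ at $\pi$ is surjective. Conversely, every quotient of the complete noetherian ring $\mathbb Z[[t]]$ is $t$-adically complete. So, up to isomorphism, a $k$-pair is the same thing as a cyclic $\mathbb Z[[t]]$-module $N$ on which $t$ is injective with cokernel $k$. The pair belonging to $N$ is $(\mathbb Z[[t]]/\operatorname{Ann}N,\ t)$.

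**(P3)** The only $\mathbb Z$-pair, up to isomorphism, is $(\mathbb Z[[t]],t)$. In an $\mathbb F_p$-pair every nonzero element is a unit times a power of $\pi$. So the $\mathbb F_p$-pairs are exactly the complete discrete valuation rings with residue field $\mathbb F_p$ and a chosen uniformizer.

### Cones and matrices

We extend $K$ and $M$ to complexes and DGAs. Let $V=\mathbb Z\oplus\mathbb Z\varepsilon$ with $|\varepsilon|=1$. Let $W=\operatorname{End}_{\mathbb Z}V$, a graded ring of $2\times2$ matrices. Its off-diagonal matrix units are $u\colon\varepsilon\mapsto1$ and $v\colon1\mapsto\varepsilon$.

For a complex $Y$ with a chain endomorphism $t$, let $K(Y,t)$ be the cone $V\otimes Y$ with differential $1\otimes d+u\otimes t$. Explicitly,
$$d(y+\varepsilon z)=dy+tz-\varepsilon\,dz .$$
It is a $\Lambda$-module by $x(y+\varepsilon z)=z$.

For a DGA $E$ with a cycle $t$ of degree $0$, let $M(E,t)$ be the graded ring $W\otimes E$ with differential $1\otimes d+[u\otimes t,-]$. It is a DGA because $u\otimes t$ is a cycle of degree $-1$ and square zero.

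If $t$ is an endomorphism of an $A$-module $X$, then writing endomorphisms of $V\otimes X$ as matrices gives
$$\operatorname{End}_AK(X,t)=M(\operatorname{End}_AX,\,t).\tag{1}$$

Both $K$ and $M$ are functorial for maps that respect $t$. They preserve equivalences, because filtering by degree in $V$ or $W$ gives a finite filtration whose quotients are sums of shifts of $Y$ or $E$.

Let $\tau Y\subset Y$ consist of everything in positive degrees and the cycles in degree $0$. If $Y$ has homology only in degree $0$, then $Y\leftarrow\tau Y\to H_0Y$ are equivalences that respect $t$. For a DGA they are DGA maps. Hence, when the homology of $Y$ and $E$ lies in degree $0$,
$$K(Y,t)\simeq K(H_0Y,t)\ \text{ as $\Lambda$-modules},\qquad M(E,t)\simeq M(H_0E,t)\ \text{ as DGAs}.\tag{2}$$

For a $k$-pair we have
$$M(R,\pi)=R\langle u,v\rangle/(u^2,\ v^2,\ uv+vu-1),\qquad du=0,\quad dv=\pi .$$
This has $R$-basis $v,1,uv,u$, and $d(uv)=-\pi u$. So it has type $\beta_k$, with generator $[u]$. It is isomorphic to its opposite DGA by $u\mapsto-u$, $v\mapsto v$. Multiplying $\pi$ by a unit gives an isomorphic complex $K(R,\pi)$ of $R$-modules, so up to isomorphism $M(R,\pi)$ depends only on $R$ and the ideal $\pi R$.

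## 3. The invariant

For a graded group $Y$, write $Y[[t]]$ for the graded group with $Y_i[[t]]$ in degree $i$.

**Lemma 3.** *Let $Y$ be a complex of type $(k,0)$. Let $D$ be a $\mathbb Z[[t]]$-linear differential on $Y[[t]]$ that reduces to $d$ modulo $t$. Then the homology of $(Y[[t]],D)$ is a single module $N$ in degree $0$, and taking constant terms gives an exact sequence*
$$0\to N\xrightarrow{\ t\ }N\to H_0Y\to0 .$$
*Any lift of a generator of $H_0Y$ generates $N$ over $\mathbb Z[[t]]$.*

*Proof.* Suppose $c$ is a $D$-cycle of degree $i$ whose constant term generates the group $H_iY$. Any $D$-cycle $z_0$ of degree $i$ can then be written
$$z_0=n_0c+Dw_0+tz_1,\qquad n_0\in\mathbb Z,\quad w_0\in Y_{i+1}.$$
Here $z_1$ is again a cycle, since $t$ is injective on $Y[[t]]$. Repeating gives
$$z_0=\Big(\sum n_jt^j\Big)c+D\Big(\sum w_jt^j\Big).$$
So $c$ generates the homology in degree $i$ over $\mathbb Z[[t]]$.

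For $i\neq0$ we may take $c=0$, which proves the vanishing. The case $i=0$ proves the last assertion. The exact sequence is the homology sequence of $0\to Y[[t]]\xrightarrow{t}Y[[t]]\to Y\to0$. ∎

A *twisting series* in a DGA $A$ is a series
$$a=\sum_{n\ge1}a_nt^n,\qquad a_n\in A_{-1},\qquad\text{with}\quad da=a^2 .$$
For any $A$-module $Y$, the operator $d-a$ on $Y[[t]]$ has square $a^2-da=0$. Call this complex $Y^a$. If $Y$ has type $(k,0)$, then by Lemma 3 and (P2) the module $H_0(Y^a)$ determines a $k$-pair. We denote it by $P(a,Y)$.

**Lemma 4.**

1. *If $Y\simeq Y'$ are $A$-modules of type $(k,0)$, then $P(a,Y)\cong P(a,Y')$.*
2. *If $\phi\colon A\to A'$ is a DGA map and $Y$ is an $A'$-module of type $(k,0)$, then $P(a,Y)=P(\phi(a),Y)$.*
3. *For a $k$-pair $(R,\pi)$ and the twisting series $ut$ in $M(R,\pi)$, we have $P(ut,K(R,\pi))\cong(R,\pi)$.*

*Proof.* For part 1, an equivalence $Y\to Y'$ induces a map $H_0(Y^a)\to H_0(Y'^a)$, which is onto by Lemma 3. So the first annihilator is contained in the second, and (P1) applies.

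In part 2 the two twisted complexes are identical.

In part 3 the twisted complex is $R[[t]]\xrightarrow{\pi-t}R[[t]]$. Evaluation at $\pi$ identifies its cokernel with $R$, because for $f=\sum f_nt^n$,
$$f(t)-f(\pi)=(t-\pi)\sum_{i,j\ge0}f_{i+j+1}\,\pi^jt^i .\qquad∎$$

## 4. Proof of Theorem 1

Let $A$ have type $\beta_k$. Call a twisting series *good* if the class $x=[a_1]$ generates $H_{-1}A$.

### Step 1. A good series exists

Start with $a=a_1t$, where $a_1$ is a cycle representing a generator. Put $\omega=da-a^2$. Suppose that $\omega\equiv\omega_nt^n \pmod{t^{n+1}}$ for some $n\ge2$; at the start this holds with $n=2$. Then
$$d\omega=a\omega-\omega a\equiv0\pmod{t^{n+1}},$$
so $\omega_n$ is a cycle. Since $H_{-2}A=0$, we can write $\omega_n=-da_n$. Replacing $a$ by $a+a_nt^n$ makes $\omega$ divisible by $t^{n+1}$. Continuing gives a good series $a$.

### Step 2. A module of type $(k,0)$

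Take generators $e_0,e_1,\dots$ of degree $0$ and define
$$X=\bigoplus_{n\ge0}Ae_n,\qquad de_n=\sum_{i=1}^na_ie_{n-i}.$$
The equation $da=a^2$ says that $d^2=0$. The shift $t(e_n)=e_{n-1}$, $t(e_0)=0$, is a module map, and every element is killed by a power of $t$. There is an exact sequence
$$0\to A\xrightarrow{\ j\ }X\xrightarrow{\ t\ }X\to0,\qquad j(c)=ce_0 .$$
Pass to homology and let $\partial$ be the connecting map. Since $de_1=a_1e_0$, we have $\partial j(c)=cx$ for $c\in H_*A$.

Let $y\in H_*X$ lie in both the kernel and the image of $t$. Then $y=j(c)$ and $0=\partial y=cx$. Hence $c$ is a multiple of $x$, so $c\in\operatorname{im}\partial=\ker j$ and $y=0$.

It follows that $t=0$ on $H_*X$. Otherwise, for some $z$ the sequence $tz,t^2z,\dots$ would have a last nonzero term, and that term would lie in $\ker t\cap\operatorname{im}t$. So on homology $j$ is onto and $\partial$ is injective, which gives
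$$H_*X\cong H_*A/\ker(\partial j)=H_*A/(x)=k .$$
Thus $X$ has type $(k,0)$, with generator $[e_0]$.

### Step 3. Maps out of $X$

For any $A$-module $Y$ there is an isomorphism of complexes
$$\operatorname{Hom}_A(X,Y)\cong Y^a,\qquad f\mapsto\sum_{n\ge0}f(e_n)t^n,$$
because $(df)(e_n)=d(f(e_n))-\sum_i a_if(e_{n-i})$. Power series in the shift act on $X$, since the shift is locally nilpotent. Precomposition with such a series corresponds to multiplication by it on $Y^a$.

Let $Y$ have type $(k,0)$. By Lemma 3, any generator of $H_0Y$ is the image of $[e_0]$ under some module map $X\to Y$. Such a map is an equivalence. This proves that **the module of type $(k,0)$ is unique**.

Now take $Y=X$, and put $E=\operatorname{End}_AX$ and $R=H_0E$. By Lemma 3, $E$ has homology only in degree $0$, and the identity map generates $R$ over $\mathbb Z[[t]]$. So the ring map $\mathbb Z[[t]]\to R$ is onto, and $(R,t)$ is the $k$-pair $P(a,X)$. By uniqueness of the module and Lemma 4(1),
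$$(R,t)\cong P(a,Y)\quad\text{for every $A$-module $Y$ of type $(k,0)$.}\tag{3}$$
The exact sequence in Lemma 3 also shows that $tR$ consists of the classes that act as zero on $H_0X$.

### Step 4. Surjectivity: $A\simeq M(R,t)$

In the cone $K(X,t)=X\oplus\varepsilon X$, put
$$L=\varepsilon Ae_0,\qquad Q=\bigoplus_{n\ge1}\varepsilon Ae_n .$$
The submodule $L$ is a shift of $A$, so $\operatorname{End}_AL\cong A^{\rm op}$.

The $X$-component of $d$ is $\varepsilon z\mapsto tz$, and it maps $Q$ bijectively onto $X$. Hence $d$ is injective on $Q$, and
$$K(X,t)=L\oplus C,\qquad C=Q\oplus dQ .$$
By the Leibniz rule, $C$ is a DG submodule, and $y+dz\mapsto z$ (for $y,z\in Q$) is an $A$-linear contracting homotopy of $C$.

Therefore $\operatorname{End}_AC$, $\operatorname{Hom}_A(L,C)$ and $\operatorname{Hom}_A(C,L)$ are acyclic. So the projection and the inclusion
$$\operatorname{End}_AL\longleftarrow\operatorname{End}_AL\times\operatorname{End}_AC\longrightarrow\operatorname{End}_AK(X,t)$$
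are equivalences of DGAs. With (1) and (2), this gives
$$A^{\rm op}\simeq\operatorname{End}_AK(X,t)=M(E,t)\simeq M(R,t).$$
Since $M(R,t)$ is isomorphic to its opposite, $A\simeq M(R,t)$.

### Step 5. Injectivity

First, $(R,tR)$ does not depend on the good series, up to isomorphism. Let a second good series give $X'$ and $R'$. Step 3 provides maps $f\colon X\to X'$ and $g\colon X'\to X$ that match the generators of $H_0$. The classes of $gf$ and $fg$ lie in $1+tR$ and $1+tR'$, so they are units by completeness. Thus $f$ is a homotopy equivalence. Conjugation by $f$ is an isomorphism $R\cong R'$, and it carries $tR$ onto $tR'$ by the last sentence of Step 3.

Next, let $\phi\colon A\to A'$ be an equivalence. Then $\phi(a)$ is good. Apply (3) and Lemma 4(2) to an $A'$-module of type $(k,0)$: they show that $a$ and $\phi(a)$ give isomorphic pairs. So $(R,tR)$ depends only on the equivalence class of $A$.

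Finally, let $A=M(S,\pi)$ for a $k$-pair $(S,\pi)$. The series $ut$ is good, and (3) and Lemma 4(3) give $(R,t)\cong(S,\pi)$. So the equivalence class of $M(S,\pi)$ determines $(S,\pi S)$. ∎

## 5. Proof of Theorem 2

Use the twisting series $a=xt$ in $\Lambda$. By Lemma 4(1), the assignment $Y\mapsto P(a,Y)$ is defined on equivalence classes. Parts 2 and 3 of that lemma, applied to the map $\Lambda\to M(R,\pi)$ with $x\mapsto u$, give $P(a,K(R,\pi))\cong(R,\pi)$.

It remains to recover $Y$ from $P(a,Y)$. Define
$$\iota\colon Y\to K(Y^a,t),\qquad \iota(y)=y+\varepsilon\,xy .$$
This is a map of $\Lambda$-modules, since $x\iota(y)=xy=\iota(xy)$ and
$$d\iota(y)=(dy-txy)+txy-\varepsilon\,(d-tx)(xy)=dy+\varepsilon\,x\,dy=\iota(dy).$$
Because $t$ is injective on $Y^a$, the projection $K(Y^a,t)\to Y^a/tY^a=Y$ is an equivalence of complexes. Its composite with $\iota$ is the identity of $Y$, so $\iota$ is an equivalence. Now (2) and (P2) give
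$$Y\simeq K(Y^a,t)\simeq K(H_0(Y^a),t)\cong K(P(a,Y)).\qquad∎$$

## 6. Theorems A and B

By (P3), Theorem 1 for $k=\mathbb F_p$ is Theorem A. Here $\pi R$ is the maximal ideal, so every ring isomorphism preserves it.

There is only one $\mathbb Z$-pair, so Theorem 1 for $k=\mathbb Z$ says that all DGAs of type $\beta_{\mathbb Z}$ are equivalent, and $\Lambda$ is one of them. Theorem 2 for $k=\mathbb F_p$ is the rest of Theorem B. ∎

**Remark.** These are the same bijections as in [DGI]. The complex $K(R,\pi)$ is a free resolution of the residue field, so $M(R,\pi)$ is the derived endomorphism algebra used there. Since $K(R[1/\pi],\pi)$ is acyclic, we also have $K(R,\pi)\simeq\Sigma^{-1}K(R[1/\pi]/R,\pi)$, which is the module of [DGI, 5.6].

As usual, $\Lambda$ may be replaced in Theorem B by any equivalent DGA. Restriction along an equivalence of DGAs preserves homology and is a bijection on equivalence classes of modules [K, §6.1].

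## References

- **[Ba]** H. Ö. Bayındır, *DGAs with polynomial homology*, arXiv:1911.01089.
- **[BL]** H. Ö. Bayındır and M. Land, *Towards the classification of DGAs with polynomial homology*, arXiv:2509.14015.
- **[BGG]** I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, *Algebraic bundles over $\mathbf P^n$ and problems of linear algebra*, Funct. Anal. Appl. 12 (1978), 212–214.
- **[Br]** E. H. Brown, Jr., *Twisted tensor products, I*, Ann. of Math. 69 (1959), 223–246.
- **[DSV]** V. Dotsenko, S. Shadrin and B. Vallette, *Maurer–Cartan methods in deformation theory: the twisting procedure*, arXiv:2212.11323.
- **[DG]** W. G. Dwyer and J. P. C. Greenlees, *Complete modules and torsion modules*, Amer. J. Math. 124 (2002), 199–220.
- **[DGI06]** W. G. Dwyer, J. P. C. Greenlees and S. Iyengar, *Duality in algebra and topology*, Adv. Math. 200 (2006), 357–402.
- **[DGI]** W. G. Dwyer, J. P. C. Greenlees and S. B. Iyengar, *DG algebras with exterior homology*, Bull. London Math. Soc. 45 (2013), 1235–1245. Numbering follows arXiv:1207.3461.
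- **[G]** J. P. C. Greenlees, *Homotopy invariant commutative algebra over fields*, arXiv:1601.02473.
- **[K]** B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. 27 (1994), 63–102.
- **[KN]** B. Keller and P. Nicolás, *Weight structures and simple dg modules for positive dg algebras*, arXiv:1009.5904.
- **[PSY]** M. Porta, L. Shaul and A. Yekutieli, *Completion by derived double centralizer*, arXiv:1207.0612.
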